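\documentclass[leqno, a4paper, 12pt]{article}

\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\bA{{\mathbb A}}
\newcommand\bG{{\mathbb G}}
\newcommand\bP{{\mathbb P}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cO{{\mathcal O}}
\newcommand\wG{\widehat{G}}
\newcommand\wT{\widehat{T}}
\newcommand\et{\text{\rm \'et}}
\newcommand\id{{\rm id}}
\newcommand\red{{\rm red}}
\newcommand\Pic{{\rm Pic}}
\newcommand\Spec{{\rm Spec}}

\title{A direct approach to linearization\\ on seminormal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Brion's theorem on line bundles and
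equivariant \'etale neighborhoods for actions of connected linear
algebraic groups on seminormal varieties. The linearizing cover is
constructed as a space of trivializations, on which the group action
and the linearization are given by explicit formulas.
\end{abstract}

\section{Introduction}
\label{sec:int}

Let $G$ be a connected linear algebraic group acting on a variety $X$.
When $X$ is normal, theorems of Mumford and Sumihiro say that every line
bundle on $X$ has a $G$-linearizable power, and that $X$ is covered by
$G$-stable open subsets which embed equivariantly in projective spaces
(see \cite{MFK, Su74, Su75, KKLV}). Both statements fail for the
rational nodal curve with its $\bG_m$-action. They become true on its
\'etale cover by an infinite chain of projective lines.

Brion showed in \cite{Brion} that this is what happens for all
seminormal varieties. The purpose of this article is to give a simpler
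proof of his theorem. Over an algebraically closed field it reads as
follows, where $\wG$ stands for the character group of $G$.

\begin{theorem}\label{thm:main}
Let $G$ be a connected linear algebraic group, $n$ the exponent of the
finite group $\Pic(G)$, and $X$ a $G$-variety.

\smallskip

\noindent
{\rm (i)} Suppose that $X$ is seminormal. For each line bundle $L$ on
$X$, there is a $G$-equivariant $\wG$-torsor $\pi : Y \to X$ such that
$\pi^*(L^{\otimes n})$ is $G$-linearizable. Moreover, one torsor under a
finite product of copies of $\wG$ has this property for all $L$ at once.

\smallskip

\noindent
{\rm (ii)} Suppose that $X$ is seminormal and quasi-projective. Then $X$
has an equivariant \'etale covering by varieties which embed
equivariantly in projectivizations of finite-dimensional $G$-modules.

\smallskip

\noindent
{\rm (iii)} Suppose that $G$ is a torus and $X$ is quasi-projective, but
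not necessarily seminormal. Then $X$ has an equivariant \'etale covering
by affine $G$-varieties.
\end{theorem}

The order of the quantifiers in (i) needs a comment. The wording of
\cite[Thm.~1.1~(i)]{Brion} suggests that a single $\wG$-torsor serves
for all $L$. That reading is false, as Example \ref{ex:two} shows. What
is proved in \cite[Thm.~4.4, Rem.~4.5~(i)]{Brion} is the existence of a
$\wG$-torsor for each $L$, and of a torsor under a larger lattice for
all $L$; we prove both.

For a torus acting on a proper variety, (i) is due to Alexeev
\cite[Thm.~4.3.1]{Alexeev}, who used the Picard scheme to construct a
canonical cover with a canonical linearization. Brion's proof of the
general case computes $\Pic(G \times X)$. It starts from the theorems of
Traverso \cite{Traverso} and Weibel \cite{Weibel} on Picard groups of
polynomial and Laurent polynomial rings, and passes from these to $G$ by
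Leray spectral sequences along $G \to G/U \to G/B$. It also requires the
invariance of $H^1_{\et}(-,\bZ)$ under certain fibrations, proved by
induction on conductor squares; this is used again to lift the action
to $Y$. Later, Alper, Hall and Rydh \cite{AHR} removed the
quasi-projectivity assumption from (iii), by means of their local
structure theorem for algebraic stacks.

None of these results is used here. Instead, we describe the points of
$Y$. Replace $L$ with $L^{\otimes n}$. A point of $Y$ above $x \in X$ is
a family of isomorphisms
\[ t_g : L_x \longrightarrow L_{gx} \qquad (g \in G), \]
algebraic in $g$, with $t_e = \id$. Two such families differ by a
character. The group $G$ acts on them by right translation, and the
$t_g$ themselves linearize $\pi^*(L)$. So the only issue is to find such
families \'etale locally on $X$. They exist on the normalization. After
\'etale localization, we can twist them by characters so that they agree
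on the various branches; they then descend, by the definition of
seminormality.

Section \ref{sec:prel} reproves three classical facts: Rosenlicht's
description of the units on $G$ \cite{Rosenlicht}, the finiteness of
$\Pic(G)$ (see \cite{FI}), and the divisor argument which underlies the
normal case (see \cite{Su75, KKLV}). Section \ref{sec:semi} contains the
descent argument and the construction of $Y$. The descent is modeled on
Traverso's description of a seminormal ring by pointwise conditions
inside its normalization \cite{Traverso}.

In Section \ref{sec:appl}, we deduce Theorem \ref{thm:main}, together
with its forms over an arbitrary field
\cite[Thms.~4.4, 4.7, 4.8]{Brion}. The reduction of (iii) to the
seminormal case and the passage to a finite cover follow \cite{Brion}.
So does the use of norms for nonsplit groups, which goes back to Raynaud
\cite{Raynaud}.

\medskip

\noindent
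{\bf Notation and conventions.}
The base field $k$ is arbitrary, and schemes are locally noetherian
$k$-schemes. A variety is a separated reduced scheme of finite type,
possibly reducible. The residue field of a point $x$, closed or not, is
$\kappa(x)$. A variety $X$ is \emph{seminormal} if every finite
bijective morphism of varieties $Z \to X$ with trivial residue field
extensions is an isomorphism. Any variety has a seminormalization
$X^+ \to X$, which is a finite birational universal homeomorphism. We
use one theorem on this notion: seminormalization commutes with smooth
base change \cite[Prop.~5.1]{GT}. In particular, a variety which is
smooth over a seminormal variety is seminormal.

We denote by $G$ a smooth connected affine group, by $e$ its neutral
element, and by $\alpha : G \times X \to X$ an action. Until Subsection
\ref{subsec:nonsplit}, $G$ is \emph{split}, that is, an extension of a
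split reductive group $H$ by a split unipotent group. This is automatic
when $k$ is algebraically closed. We write $\wG$ multiplicatively, and
$\wG(S)$ is the group of locally constant maps $S \to \wG$. Torsors are
taken in the \'etale topology.

\section{Preliminary results}
\label{sec:prel}

\subsection{Units and line bundles on a split group}
\label{subsec:group}

Let $T$ be a split maximal torus of $H$, of dimension $r$, and let
$\ell$ be the semisimple rank of $H$. The lattice $\wG = \widehat{H}$
has rank $r - \ell$. As a variety, $G$ is the product of $H$ and an
affine space. So the Bruhat decomposition \cite[\S\S 14, 21]{Borel}
provides an open subset
\[ \Omega \cong T \times \bA^s \]
of $G$, with $e$ corresponding to $(1,0)$, whose complement is the union
of $\ell$ geometrically integral divisors $D_1,\ldots,D_\ell$. If a
$k$-algebra $A$ is a domain, then the units of $\cO(\Omega) \otimes A$
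are the monomials $\lambda \otimes a$, with $\lambda \in \wT$ and
$a \in A^*$.

\begin{lemma}\label{lem:unit}
For a reduced scheme $S$, the group of units on $G \times S$ which equal
$1$ on $\{e\} \times S$ is $\wG(S)$.
\end{lemma}

\begin{proof}
Let $f$ be such a unit, and suppose first that $S = \Spec(A)$ is
integral. On $\Omega \times S$ we have $f = \lambda \otimes 1$.
Expanding $f$ and $f^{-1}$ in a $k$-basis of $A$ containing $1$, we get
$f = \chi \otimes 1$ for a unit $\chi$ on $G$. Apply this to the unit
$(g,h) \mapsto \chi(gh)/\chi(h)$, with $S = G$. It is independent of
$h$, hence equal to $\chi(g)$, and $\chi$ is a character.

For general $S$, it follows that $s \mapsto f(-,s)$ is a map
$S \to \wG$ which is constant on irreducible components, hence locally
constant. It determines $f$, since $G \times S$ is reduced.
\end{proof}

\begin{lemma}\label{lem:pic}
The group $\Pic(G)$ is finite, and $\Pic(G_K) \cong \Pic(G)$ for all
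field extensions $K/k$.
\end{lemma}

\begin{proof}
As $G_K$ is smooth and $\Pic(\Omega_K) = 0$, the group $\Pic(G_K)$ is
the cokernel of the divisor map $\wT \to \bigoplus_i \bZ D_i$. This map
does not depend on $K$. Its kernel is $\wG$ by Lemma \ref{lem:unit}, so
its image has rank $\ell$.
\end{proof}

From now on, $n$ denotes the exponent of $\Pic(G)$.

\subsection{Frames}
\label{subsec:frames}

Let $X$ be a variety. A line bundle $M$ on $G \times X$ is
\emph{rigidified} if it comes with a trivialization $\varepsilon$ along
$\{e\} \times X$.

\begin{definition}\label{def:frame}
A \emph{frame} of $M$ over an $X$-scheme $S$ is a nowhere vanishing
section of the pull-back of $M$ to $G \times S$ which restricts to
$\varepsilon$ on $\{e\} \times S$. We call $M$ \emph{fiberwise trivial}
if it has a frame over $\Spec\,\kappa(x)$ for all $x \in X$.
\end{definition}

Any trivialization of $M$ on $G \times S$ becomes a frame when divided
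by a suitable unit on $S$. So $M^{\otimes n}$ is always fiberwise
trivial, by Lemma \ref{lem:pic}. By Lemma \ref{lem:unit}, two frames
over a reduced scheme $S$ differ by a unique element of $\wG(S)$.

\begin{lemma}\label{lem:normal}
If $X$ is normal and $M$ is fiberwise trivial, then $M$ has a frame over
$X$.
\end{lemma}

\begin{proof}
We may take $X$ irreducible. A frame $t$ over the generic point is a
rational section of $M$ on the normal variety $G \times X$. Its divisor
misses the generic fiber, so each of its components is of the form
$G \times D$ for a prime divisor $D \subset X$. Let $a$ be the
multiplicity of $G \times D$, and $\varpi$ a uniformizer of
$R = \cO_{X,D}$. Then $\varpi^{-a} t$ trivializes $M$ on
$G \times \Spec(R)$. Its restriction to $\{e\} \times \Spec(R)$ is
$\varpi^{-a}\varepsilon$, and hence $a = 0$. Thus $t$ has neither zeros
nor poles, and is a frame over $X$.
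\end{proof}

\section{The torsor of frames on a seminormal variety}
\label{sec:semi}

\subsection{Local existence of frames}
\label{subsec:local}

In this subsection, $X$ is a seminormal variety, and $M$ is a
rigidified, fiberwise trivial line bundle on $G \times X$.

Consider a finite surjective morphism of varieties $X' \to X$ and a
frame $t$ over $X'$. The two pull-backs of $t$ to
$W := (X' \times_X X')_{\red}$ satisfy
\[ p_1^*(t) = \delta(t)\, p_2^*(t)
\quad \text{for a unique } \delta(t) \in \wG(W). \]

\begin{lemma}\label{lem:descent}
If $\delta(t) = 1$, then $t$ is the pull-back of a frame over $X$.
\end{lemma}

\begin{proof}
Let $x \in X$, and choose a frame $t_x$ over $\kappa(x)$. At each point
$x'$ above $x$, we have $t = \chi_{x'}\, t_x$ for some
$\chi_{x'} \in \wG$. Any two such points $x',x''$ are the projections of
a point of $W$, at which $\delta(t)$ takes the value
$\chi_{x'}/\chi_{x''}$. So the $\chi_{x'}$ are all equal. After
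rescaling $t_x$, we have $t = t_x$ at every point above $x$.

View $t$ as a morphism from $G \times X'$ to the total space of $M$, and
let $Z$ be its scheme-theoretic image. Then $Z$ is reduced and finite
over $G \times X$, since $G \times X'$ is. Above a point
$z \in G \times X$ with projection $x$, the only point of $Z$ is
$t_x(z)$, and its residue field is $\kappa(z)$. As $G \times X$ is
seminormal, $Z \to G \times X$ is an isomorphism. Its inverse is a
section of $M$ which pulls back to $t$. This section is a frame, because
$X' \to X$ is surjective and $X$ is reduced.
\end{proof}

\begin{proposition}\label{prop:local}
Every point $x \in X$ has an \'etale neighborhood over which $M$ has a
frame.
\end{proposition}

\begin{proof}
Let $\tilde{X} \to X$ be the normalization. A finite algebra over the
henselization of $\cO_{X,x}$ is a product of local rings
\cite[Thm.~I.4.2]{Milne}, and the corresponding idempotents are defined
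on some \'etale neighborhood. So $x$ has an affine \'etale neighborhood
$(U,u)$ such that the points of $U' := U \times_X \tilde{X}$ above $u$
lie in distinct connected components of $U'$.

Lemma \ref{lem:normal} gives a frame over $\tilde{X}$, and hence a frame
$t$ over $U'$. Fix a frame $t_u$ over $\kappa(u)$. Multiplying $t$ by a
character on each connected component of $U'$, we arrange that $t = t_u$
at all points above $u$. Then $\delta(t) = 1$ above $u$. The locus where
$\delta(t) \neq 1$ is closed in $U' \times_U U'$, which is finite over
$U$. So its image in $U$ is closed and misses $u$. Remove this image
from $U$, and apply Lemma \ref{lem:descent} to the seminormal variety
that remains.
\end{proof}

\begin{remark}\label{rem:traverso}
For $G = \bG_a$, frames are unique, so the local frames glue. Thus
Traverso's isomorphism $\Pic(X) \cong \Pic(\bA^1 \times X)$ for
seminormal varieties is a consequence of the above argument.
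\end{remark}

\subsection{The tautological linearization}
\label{subsec:taut}

Now let $X$ be any $G$-variety, and $L$ a line bundle on $X$. Set
\[ M_L := \alpha^*(L) \otimes p_2^*(L)^{-1}, \]
rigidified by the identity of $L$. A frame of $M_L$ over $x : S \to X$
is an isomorphism of line bundles on $G \times S$, which we write as a
family
\[ t = (t_g : L_x \to L_{gx})_{g \in G}, \qquad t_e = \id. \]

\begin{proposition}\label{prop:torsor}
Assume that $M_L$ has frames \'etale locally on $X$. Then there are a
$\wG$-torsor $\pi : Y \to X$, an action of $G$ on $Y$ which lifts
$\alpha$ and commutes with $\wG$, and a $G$-linearization of $\pi^*(L)$.
If $M_L$ has a frame over $X$, then $L$ itself is $G$-linearizable.
\end{proposition}

\begin{proof}
Choose a frame over an \'etale covering $U \to X$. Its two pull-backs to
the reduced scheme $U \times_X U$ differ by a cocycle with values in
$\wG$. This cocycle glues $U \times \wG$ to a $\wG$-torsor
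$\pi : Y \to X$. Descent is effective for separated \'etale morphisms
\cite[Exp.~X, Lem.~5.4]{SGA3}, so $Y$ is a scheme, separated and \'etale
over $X$. For any reduced scheme $S$, we have
\begin{equation}\label{eqn:points}
Y(S) = \{ (x,t) \mid x \in X(S), \ t \text{ a frame of } M_L
\text{ over } x \}.
\end{equation}
Indeed, for fixed $x$, both sides are the sections of an \'etale sheaf
on $S$. Over $S \times_X U$, both sheaves are identified with $\wG$ (by
Lemma \ref{lem:unit}), with the same gluing.

For $h \in G(S)$, $(x,t) \in Y(S)$ and $v \in L_x$, put
\[ (h \cdot t)_g := t_{gh} \circ t_h^{-1} : L_{hx} \longrightarrow
L_{ghx}. \]
This is a frame over $hx$. Define
\begin{equation}\label{eqn:action}
h \cdot (x,t) := (hx,\, h \cdot t), \qquad
h \cdot (x,t,v) := (hx,\, h \cdot t,\, t_h(v)).
\end{equation}
Then $e$ acts trivially, and
\[ (h' \cdot (h \cdot t))_g
= t_{gh'h}\, t_h^{-1}\, t_h\, t_{h'h}^{-1} = (h'h \cdot t)_g,
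\qquad (h \cdot t)_{h'} \circ t_h = t_{h'h}. \]
Also, $h \cdot (\chi t) = \chi\,(h \cdot t)$ for $\chi \in \wG$. The
products of $Y$ or $\pi^*(L)$ with powers of $G$ are reduced. So by
(\ref{eqn:points}) and Yoneda's lemma, (\ref{eqn:action}) defines the
required action and linearization.

A frame over $X$ is a section $\sigma$ of $\pi$. The points $\sigma(gx)$
and $g \cdot \sigma(x)$ differ by an element of $\wG(G \times X)$ which
is trivial on $\{e\} \times X$, and hence trivial, as $G$ is connected.
So $\sigma$ is equivariant, and $L = \sigma^*\pi^*(L)$ is
$G$-linearizable.
\end{proof}

\section{Proof of the main result}
\label{sec:appl}

Parts (i), (ii) and (iii) of Theorem \ref{thm:main} are contained in
Theorems \ref{thm:lin}, \ref{thm:qp} and \ref{thm:aff} respectively.

\subsection{Linearization on free abelian covers}
\label{subsec:lin}

\begin{theorem}\label{thm:lin}
Let $X$ be a seminormal $G$-variety.

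\smallskip

\noindent
{\rm (i)} For each line bundle $L$ on $X$, there is an equivariant
$\wG$-torsor $Y_L \to X$ on which the pull-back of $L^{\otimes n}$ is
$G$-linearizable.

\smallskip

\noindent
{\rm (ii)} For some $q \geq 0$, there is an equivariant $\wG^q$-torsor
$Y \to X$ on which the pull-back of $L^{\otimes n}$ is $G$-linearizable
for every $L$.
\end{theorem}

\begin{proof}
(i) The bundle $M_{L^{\otimes n}} = M_L^{\otimes n}$ is fiberwise
trivial. Apply Propositions \ref{prop:local} and \ref{prop:torsor}.

(ii) Consider the pairs $(L,t)$, where $t$ is a frame of
$M_L^{\otimes n}$ over the normalization $\tilde{X}$. Every $L$ occurs
in such a pair, by Lemma \ref{lem:normal}. Pairs can be tensored and
dualized, so the $\delta(t)$ form a subgroup of $\wG(W)$, where
$W = (\tilde{X} \times_X \tilde{X})_{\red}$. Since $W$ has finitely many
connected components, this subgroup is finitely generated. Choose pairs
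$(L_1,t_1),\ldots,(L_q,t_q)$ which yield generators. Then any $L$ can be
written as
\[ L = L_0 \otimes L_1^{\otimes a_1} \otimes \cdots \otimes
L_q^{\otimes a_q}, \]
where $L_0$ occurs in a pair $(L_0,t_0)$ with $\delta(t_0) = 1$. By
Lemma \ref{lem:descent} and Proposition \ref{prop:torsor},
$L_0^{\otimes n}$ is $G$-linearizable on $X$. So we may take
$Y = Y_{L_1} \times_X \cdots \times_X Y_{L_q}$, with the diagonal action
of $G$.
\end{proof}

In general, one cannot take $q = 1$:

\begin{example}\label{ex:two}
Let $G = \bG_m$ act in the standard way on two copies $C_1,C_2$ of
$\bP^1$. Let $X$ be the seminormal curve obtained by identifying the
four fixed points to one point $z$. It carries line bundles of every
bidegree $(d_1,d_2)$.

Let $\pi : Y \to X$ be an equivariant $\bZ$-torsor, and identify
$\pi^{-1}(z)$ with $\bZ$. The torsor is trivial over $C_i$. So there is
an integer $m_i$ such that the sheet over $C_i$ which passes through $j$
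at $0$ passes through $j + m_i$ at $\infty$. Suppose that $L$ has
bidegree $(d_1,d_2)$, and that $\pi^*(L^{\otimes N})$ is linearized for
some $N > 0$. Let $w(j)$ be the weight of its fiber at the fixed point
$j$. With a suitable sign convention,
\[ w(j + m_i) - w(j) = N d_i \qquad (j \in \bZ,\ i = 1,2). \]
Computing $w(m_1m_2) - w(0)$ in two ways gives $m_2 d_1 = m_1 d_2$. If
this held for both $(1,0)$ and $(0,1)$, we would get $m_1 = m_2 = 0$,
which contradicts the displayed equation. So no $\bZ$-torsor serves for
all $L$.
\end{example}

\subsection{Equivariant \'etale neighborhoods}
\label{subsec:nbhd}

\begin{theorem}\label{thm:qp}
Let $X$ be a seminormal quasi-projective $G$-variety, and $L$ an ample
line bundle on $X$. Then $Y_L$ is covered by $G$-stable open
subvarieties which embed equivariantly in projectivizations of
finite-dimensional $G$-modules. These form an equivariant \'etale
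covering of $X$.
\end{theorem}

\begin{proof}
Let $V \subset Y_L$ be an affine open subset. Then $U := G \cdot V$ is
open and $G$-stable. It is quasi-compact, being the image of
$G \times V$. So $U \to X$ is separated and quasi-finite, and hence
quasi-affine by Zariski's Main Theorem \cite[IV.8.11.2]{EGA}. Therefore
the $G$-linearized pull-back of $L^{\otimes n}$ to $U$ is ample
\cite[II.5.1.12]{EGA}. Choose finitely many sections of a power of it
which define an immersion. They lie in a finite-dimensional $G$-module
$E$ of sections (see \cite[Ch.~1]{MFK}), and $E$ defines an equivariant
immersion $U \to \bP(E^\vee)$.
\end{proof}

\begin{theorem}\label{thm:aff}
Let $G$ be a split torus, and $X$ a quasi-projective $G$-variety. There
is an equivariant $\wG$-torsor $Y \to X$ which is covered by $G$-stable
affine open subsets. The same then holds for the finite \'etale cover
$Y/\Lambda \to X$, for some subgroup $\Lambda \subset \wG$ of finite
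index.
\end{theorem}

\begin{proof}
Suppose first that $X$ is seminormal, and take $Y = Y_L$ with $L$ ample.
A point $y \in Y$ lies in some $U \subset \bP(E^\vee)$ as above. The
homogeneous ideal of $\overline{U} \setminus U$ is spanned by
eigenvectors of $G$, so it contains a homogeneous eigenvector $f$ of
positive degree with $f(y) \neq 0$. The locus $f \neq 0$ in
$\overline{U}$ is a $G$-stable affine neighborhood of $y$ in $U$.

In general, the action lifts to the quasi-projective variety $X^+$,
because seminormalization commutes with base change by the smooth
morphisms $\alpha$ and $p_2$. Let $Y^+ \to X^+$ be the torsor just
obtained. Base change by a universal homeomorphism is an equivalence
between categories of \'etale schemes \cite[Tag 04DZ]{Stacks}. So
$Y^+ = Y \times_X X^+$ for a $\wG$-torsor $Y \to X$. The $G$-action on
$Y^+$ amounts to an isomorphism $p_2^*(Y^+) \cong \alpha^*(Y^+)$ over
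$G \times X^+$ satisfying a cocycle condition over
$G \times G \times X^+$. It descends to $Y$ by the same equivalence. Now
$Y^+ \to Y$ is a finite equivariant homeomorphism. By Chevalley's
theorem \cite[II.6.7.1]{EGA}, it sends $G$-stable affine open subsets to
$G$-stable affine open subsets.

Finally, choose finitely many such subsets $V_i \subset Y$ whose images
cover $X$. The difference map $V_i \times_X V_i \to \wG$ is locally
constant, and so takes finitely many values. Choose $\Lambda$ of finite
index containing none of these values other than $1$. Then the
$\wG$-translates of the $V_i$ map isomorphically onto open subsets of
$Y/\Lambda$, and these cover $Y/\Lambda$.
\end{proof}

\subsection{The case of nonsplit groups}
\label{subsec:nonsplit}

We now drop the assumption that $G$ is split. Let $\wG$ be the \'etale
group scheme given by the Galois module of characters of $G$ over a
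separable closure of $k$. Let $m$ be the exponent of
$\Pic(G_{\bar{k}})$, let $d$ be the greatest common divisor of the
degrees of the finite extensions of $k$ which split $G$, and put
$n = dm$. This is the stable exponent of \cite{Brion}.

\begin{theorem}\label{thm:nonsplit}
Theorems \ref{thm:lin}~{\rm (i)} and \ref{thm:qp} hold for $G$, provided
that $X_{k'}$ is seminormal for all finite extensions $k'/k$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:unit} remains valid for geometrically reduced schemes $S$
locally of finite type. To see this, we may assume by Galois descent
that $k$ is separably closed, and that $S$ is affine and connected. Then
$S_{\bar{k}}$ is reduced and connected, so the given unit is a character
of $G_{\bar{k}}$. It lies in both $\cO(G) \otimes \cO(S)$ and
$\cO(G) \otimes \bar{k}$, and hence in $\cO(G)$. The proof of
Proposition \ref{prop:torsor} now applies, with these schemes $S$ as
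test objects.

It remains to find frames of $M_L^{\otimes n}$ \'etale locally. Let $A$
be a strict henselization of a local ring of $X$, and let $k'/k$ be a
finite extension which splits $G$. By Proposition \ref{prop:local},
$M_L^{\otimes m}$ has a frame over an \'etale covering of $X_{k'}$. This
covering has a section over $A \otimes k'$, which is a product of
strictly henselian local rings. So $M_L^{\otimes m}$ is trivial on
$G \times \Spec(A \otimes k')$. Taking the norm \cite[II.6.5]{EGA}, we
see that $M_L^{\otimes m[k':k]}$ is trivial on $G \times \Spec(A)$. As
this holds for all $k'$, the bundle $M_L^{\otimes n}$ is trivial on
$G \times \Spec(A)$, and hence on $G \times U$ for some \'etale
neighborhood $U$. This gives Theorem \ref{thm:lin}~(i), and the proof of
Theorem \ref{thm:qp} is unchanged.
\end{proof}

\end{document}
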